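\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Density of Homoclinic Mass Ratios for the Libration Point $L_1$ in the Restricted Three Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mass ratios for which the strong unstable and strong stable manifolds of the libration point $L_1$ meet. For the planar elliptic restricted three body problem with any small positive eccentricity, we prove that these mass ratios are dense in an open set, whose lower Lebesgue density at zero is close to one. For the circular problem we prove that they form a countable set without isolated points, whose closure has Hausdorff dimension one. The proofs use no numerical computation and no genericity assumption.
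\end{abstract}

\section{Introduction}

In this paper we ask for which masses the libration point $L_1$ of the planar restricted three body problem has a homoclinic orbit. Such an orbit requires two curves in a four dimensional space to meet. Even with the reversing symmetry this is a coincidence of codimension one, so it is expected only at exceptional mass ratios. We show that, when the primaries move on slightly eccentric orbits, these exceptional values are dense in an open set which contains most of the small mass ratios. We also describe the set of exceptional values in the circular problem.

The question goes back to Llibre, Mart\'inez and Sim\'o \cite{LMS}. They found a sequence of mass ratios $\mu_k\sim \mathrm{const}\cdot k^{-3}$ for which the circular problem has a homoclinic orbit to $L_1$. Capi\'nski and Wasieczko \cite{CW}, whose paper is our starting point, gave a computer assisted proof for the value $\mu\approx0.004253863522$. Their motivation was the elliptic problem, where these orbits had been used in \cite{CZ} to study diffusion, subject to a numerically evaluated Melnikov integral. Diffusion has since been proved, with computer assistance, in \cite{CG}. Orbits homoclinic to the \emph{Lyapunov orbits} around $L_1$ are now known for every mass ratio \cite{LS,Bir}. These results do not give orbits homoclinic to $L_1$ itself.

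There is also a general theory of such orbits. In a reversible family, a loop to a saddle--center which breaks is accumulated by loops with several rounds \cite{MHO,GR}; see \cite{BGG} for an application to $L_3$. Loops also arise from connections with a saddle periodic orbit \cite{LTr}. The work closest to our density theorem is by Li and Turaev \cite{LT}. They use blenders \cite{BD,NP} to obtain open sets of symplectic maps in which maps with a saddle--center homoclinic orbit are dense. There one may perturb the system freely, whereas we may only change the mass. Blenders have been found in the three body problem near infinity \cite{GP}, and Paradela \cite{Par}, following \cite{LT}, suggests looking for them near $L_1$. We know of no earlier density result for homoclinic orbits to a collinear libration point.

We write the return map as an encounter governed by Hill's problem, followed by a strong twist. This picture is standard in astronomy \cite{HP,DQT}. The twist lets us choose the phase of each encounter almost freely, as in the anti-integrable constructions of Bolotin \cite{Bol}. We use this freedom to pull apart the unstable manifolds belonging to two nearby masses, and then to place them on opposite sides of the symmetry set. The separation is produced at folds of the encounter map. The nondegeneracy that this requires is checked in two explicit limits, very close to the libration point and very far from the planet.

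Section \ref{sec:prelim} sets up the problem and section \ref{sec:statement} states the theorems. Section \ref{sec:enc} describes one encounter, and section \ref{sec:paths} treats chains of encounters. The theorems are proved in sections \ref{sec:ell} and \ref{sec:circ}. Closing remarks are in section \ref{sec:closing}, and the asymptotic estimates are in the appendix.

\section{Preliminaries\label{sec:prelim}}

\subsection{Restricted three body problem}

We identify the plane with $\mathbb C$. The sun has mass $1-\mu$ and is at the origin. The planet has mass $\mu$ and position $Q(t)$. It moves on an ellipse with semimajor axis $1$, period $2\pi$ and eccentricity $e$, and $Q(0)=1-e$. The massless particle satisfies
\[
\ddot q=-(1-\mu)\frac{q}{|q|^3}-\mu\frac{q-Q}{|q-Q|^3}-\mu\frac{Q}{|Q|^3}.
\]
The libration point $L_1$ is the solution $q=\rho_1Q(t)$ with constant $\rho_1\in(0,1)$. A \emph{homoclinic orbit} is another solution which tends to $L_1$ in phase space as $t\to\pm\infty$. For $e=0$ we continue solutions through collisions by regularization.

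The reflections $q(t)\mapsto\bar q(2\pi n-t)$, $n\in\mathbb Z$, map solutions to solutions. A solution fixed by one of them is called \emph{symmetric}. A symmetric solution on the unstable manifold of $L_1$ is homoclinic.

\subsection{Hill's problem}

Let $(\Lambda,\lambda,\zeta)$ be the Poincar\'e variables of the Kepler problem with unit mass. Thus $\Lambda^2$ is the semimajor axis, $\lambda$ is the mean longitude, $\arg\zeta$ is the longitude of the pericenter, and $\Lambda-|\zeta|^2/2$ is the angular momentum. The planet has variables $(1,t,\zeta_e)$. We put
\[
\mu=3\eps^3,\quad \Lambda=1-\eps a,\quad \lambda=t-\eps Y,\quad \zeta=\zeta_e-\eps z,\quad q=Q-\eps\xi .
\]
The equations become Hamiltonian for the form $da\wedge dY-dz_1\wedge dz_2$:
\begin{equation}
\dot a=W_Y,\qquad \dot z=i\nabla_zW,\qquad \dot Y=-\nu(a)-W_a, \label{eq:main}
\end{equation}
\[
W=\frac3{|\xi|}-3\eps\Big(\frac1{|q|}+\frac{q\cdot Q}{|Q|^3}\Big),\qquad \nu(a)=\frac{(1-\eps a)^{-3}-1}{\eps}=3a+O(\eps).
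\]
We call $s=(a,z)$ the \emph{state}, and we write
\[
\ph=\arg z,\qquad C=3a^2-|z|^2 .
\]
Lengths of vectors in the space of states are measured in the coordinates $(\ln a,\ph,C)$.

The system (\ref{eq:main}) is analytic at $\eps=0$, where it is the elliptic Hill problem. Let $f$ be the true anomaly of the planet, $k=1+e\cos f$, $\xi=(x+iy)Q$ and $r^2=x^2+y^2$. With $'=d/df$, Hill's equations are
\begin{equation}
x''-2y'=(3x+U_x)/k,\qquad y''+2x'=U_y/k,\qquad U=3/r. \label{eq:hill}
\end{equation}
For $e=\eps=0$ we have $a=\dot y+2x$, $Y=y-2\dot x$ and
\begin{equation}
x=2a-|z|\cos(t-\ph),\qquad y=Y+2|z|\sin(t-\ph). \label{eq:epi}
\end{equation}
The Jacobi integral is then $C+6/r=3x^2+6/r-\dot x^2-\dot y^2$. It equals $9$ at the libration point $L=(1,0)$.

\subsection{Two known results on the circular problem}

The first is Moser's normal form \cite{Mo,Ru}; see \cite{MHO} for reversibility and \cite{CZ} for parameters. Near $L_1$, and near $L$, there are analytic coordinates $(u_+,u_-,w)\in\mathbb R^2\times\mathbb C$, analytic in $\mu$, in which
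\begin{equation}
\dot u_\pm=\pm\lambda_1u_\pm,\qquad \dot w=i\omega_1w . \label{eq:moser}
\end{equation}
The energy and the nonzero rates $\lambda_1,\omega_1$ are analytic functions of $u_+u_-$ and $|w|^2$. The reflection acts by $(u_+,u_-,w)\mapsto(u_-,u_+,\bar w)$. We let $u_\pm>0$ be the branches on the side of the sun. On the critical level, $u_+u_-$ is asymptotic to a positive multiple of $|w|^2$.

For the second, write the Hamiltonian in the rotating frame as
\[
H=\tfrac12|p-iq|^2-\Omega,\qquad \Omega=\tfrac12|q|^2+\frac{1-\mu}{|q|}+\frac{\mu}{|q-1|}-\mu\re q,
\]
and let $\rho=|q|$. By \cite[Section 5]{AFKP}, for every $\mu\in(0,1)$ the sun's part of the critical Hill region lies in the disc $\rho\le\rho_1$. In this disc, away from the sun and from $L_1$,
\begin{equation}
\Omega_\rho<0,\qquad \Omega_{\rho\rho}\ge1. \label{eq:afkp}
\end{equation}

\section{Statement of main results\label{sec:statement}}

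Let $\mathcal H_e$ be the set of $\mu\in(0,1)$ for which $L_1$ has a homoclinic orbit in the problem with eccentricity $e$.

\subsection{The elliptic problem}

\begin{theorem}\label{th:ell}
For every $\delta\in(0,1)$ there is an $e_0>0$ with the following property. For each $e\in(0,e_0)$ the set $\mathcal H_e$ is dense in an open set $\mathcal O_e\subset(0,1)$ which satisfies
\[
\liminf_{m\to0}\frac{\mathrm{Leb}(\mathcal O_e\cap(0,m))}{m}\ge1-\delta .
\]
The homoclinic orbits can be taken symmetric and free of collisions.
\end{theorem}

\subsection{The circular problem}

\begin{theorem}\label{th:circ}
\begin{enumerate}
\item The set $\mathcal H_0$ is countable and has no isolated points.
\item There is a $c>0$ such that, for all small $m$, the closure of $\mathcal H_0\cap[m,m+cm^{4/3}]$ has Hausdorff dimension at least $1-c/|\ln m|$. In particular, $\overline{\mathcal H_0}$ has Hausdorff dimension one.
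\end{enumerate}
\end{theorem}

\begin{remark}
The first statement concerns all of $(0,1)$. For instance, the mass ratio of \cite{CW} is a limit of other homoclinic mass ratios. In the second statement, $m^{4/3}$ is the order of the spacing of the sequence of \cite{LMS}.
\end{remark}

\section{Encounters with the planet\label{sec:enc}}

\subsection{The scattering map}

Let $\eps=0$. A solution is \emph{incoming} if $Y\to+\infty$ and $s(t)\to s$ as $t\to-\infty$, where $a>0$. Its \emph{phase} is
\[
\theta=\lim_{t\to-\infty}\frac{Y(t)-Y^*(t)}{3a},
\]
where $Y^*$ belongs to a reference solution with limit state $(a,0)$. Changing the reference solutions adds to $\theta$ a function of $(a,e)$, which affects none of our statements. A solution is \emph{outgoing}, with coordinates $(a,z,\theta)$, if its reflection in $t=0$ is incoming with coordinates $(a,\bar z,-\theta)$.

Let $\mathcal D$ be the set of $(s,\theta)$ with $C=9$ whose incoming solution, for $e=0$, is outgoing.

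\begin{lemma}\label{lem:coord}
The pair $(s,\theta)$ gives analytic coordinates on incoming solutions, in which the Poisson bracket is
\[
\{G,H\}=\frac{G_\theta H_a-G_aH_\theta}{3a}+G_{z_1}H_{z_2}-G_{z_2}H_{z_1}.
\]
Near any compact subset of $\mathcal D$, and for small $e$, the map $S=(\sigma,\Theta)$ from incoming to outgoing coordinates is defined and analytic in $(s,\theta,e)$. The $a$-component $B$ of $\sigma$ satisfies $\{B,\sigma\}=0$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:coord}.
\end{proof}

For $e=0$ the map $S$ preserves $C$ and commutes with simultaneous shifts of $\ph$ and $\theta$. With $g=\theta-\ph$, the outgoing state is then
\[
a'=B(a,C,g),\qquad \ph'=\ph+\alpha(a,C,g),\qquad C'=C .
\]
We omit $C$ from the notation when $C=9$.

\begin{lemma}\label{lem:hill}
Let $e=0$. The branch $x>1$ of the unstable manifold of $L$ is outgoing, with $a=a_0>2$ and $z\ne0$. The only incoming solutions with $C=9$ which are not in $\mathcal D$ are its reflections. In particular $\mathcal D$ is connected.
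\end{lemma}

\begin{proof}
On the critical level the line $x=1$ is accessible only at $L$. Hence all the solutions in question stay in $x>1$. Since $r\ge x$, their speed $V$ satisfies $V^2\le3(x-1)^2(x+2)/x$. This gives
\[
V\le3(x-1),\qquad V\le\sqrt3\,(x-x^{-2}),\qquad a\ge2x-\sqrt{3x^2-3}\ge1 .
\]
Using $a\ge2x-V$ we obtain
\[
\dot Y=-3a+6x/r^3\le-(6-3\sqrt3)(x-x^{-2})<0 .
\]
If $Y$ is bounded below, then $x-1$ and $V$ are integrable, and the solution tends to $L$. Otherwise $r\ge|Y|/7\to\infty$, so eventually $\dot Y\le-2$. Then $\nabla U$ is integrable, and the solution is outgoing. On the unstable branch $Y$ decreases from its value $0$ at $L$, so this branch is outgoing.

We claim that $y<0$ along the branch. Then $\dot a=-3y/r^3>0$, so $a_0>2$ and $|z|^2=3a_0^2-9>0$. Initially $y<0$, because the unstable eigenvector satisfies $(\lambda_1^2+3)y=-2\lambda_1x$. Suppose that $y$ first vanishes at $t_1$. Before $t_1$ we have $a>2$, and $G=-Y-3(a-2)$ satisfies
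\begin{equation}
G(-\infty)=0,\qquad \dot G>6-(6x+9|y|)/r^3 . \label{eq:G}
\end{equation}
The right hand side is positive for $r\ge1.4$, since $6x+9|y|\le\sqrt{117}\,r$.

From $\ddot x=2a-x-3x/r^3\ge4-x-3/x^2$ we see that $x$ increases until it reaches $3$ or $t=t_1$, with
\[
\dot x^2\ge(x-1)^2(6-x)/x .
\]
Also $-\dot y\le2(x-1)$. So during this rise, as long as $x\le1.4$, we have $|y|\le\frac43(x-1)$. Then $6x+9|y|\le18x-12\le6x^3$, and again $\dot G>0$. At $x=3$ we have $-Y\ge2\dot x\ge4$. After this the solution cannot return to $r\le1.4$, where $-Y\le|y|+2V<4$.

Thus $G(t_1)>0$. But $\dot y(t_1)\ge0$ gives $a\ge2x$, so at $t_1$ we have $-Y=2\dot x\le6(x-1)\le3(a-2)$. This is a contradiction.
\end{proof}

\subsection{Close and distant encounters}

We call $(s,\theta)$ \emph{regular} if $\pd_\theta B\ne0$, and a \emph{fold} if $\pd_\theta B=0$ and $\pd_\theta^2B\ne0$.

\begin{lemma}\label{lem:near}
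Let $e=0$ and $C=9$.
\begin{enumerate}
\item The function $\alpha(a_0,\cdot)$ is not constant.
\item There are a closed interval $I_0$ centered at $a_0$ and a closed arc $G_0$ such that $I_0\times G_0$ consists of regular points, and $I_0\subset\operatorname{int}B(a,G_0)$ for all $a\in I_0$.
\item There are two folds, with $a$ and $B$ in $\operatorname{int}I_0$, at which $\pd_g\alpha\ne0$. The covectors $d\ln(B/a)=c_j\,d\ln a+c_j'\,dC$ at these folds, $j=1,2$, are linearly independent, and $c_j'\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider solutions which pass close to $L$. In the coordinates (\ref{eq:moser}) they enter through $u_-=\mathrm{const}$ with some value $w$, and leave through the reflected section with a value $w'$. Since $z\ne0$ on the stable branch, $(w,C)$ and $(a,g,C)$ are equivalent local coordinates. After multiplying $w$ and $w'$ by conjugate constants, reversibility gives
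\[
a=a_0+\re w+O(|w|^2+|C-9|),\qquad a'=a_0+\re w'+O(|w|^2+|C-9|).
\]
The passage takes time $\lambda_1^{-1}(\mathrm{const}-\ln(u_+u_-))$. The angle $\alpha$ differs from this time by an analytic function of $(w,w',C)$.

Put $w=hZ$, and let $c$ be a suitable constant multiple of $(C-9)/h^2$. As $h\to0$ we get, with all derivatives, for $Z\ne0$ and small $c$,
\begin{gather*}
\frac{a-a_0}h=\re Z+o(1),\qquad \frac{a'-a_0}h=\re Z'+o(1),\qquad Z'=\ee^{i\chi}Z(|Z|^2+c)^{i\gamma},\\
\alpha=\alpha_h-\lambda_1^{-1}\ln(|Z|^2+c)+o(1).
\end{gather*}
Here the rates are evaluated at $L$, $\gamma=-\omega_1/\lambda_1\ne0$, and $\chi=2\gamma\ln h+\mathrm{const}$. At fixed $a$ and $C=9$, the angle $g$ is in the limit a parameter along a vertical line in the $Z$ plane.

On the line $Z=iv$, $v>0$, the function $\re Z'=-v\sin(\chi+2\gamma\ln v)$ has simple zeros, and $\alpha$ is not constant. This proves 1 and 2.

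On the line $Z=1+iv$ the curve $b(v)=Z|Z|^{2i\gamma}$ is a spiral, and $|b'|=|1+2\gamma v/\bar Z|\not\equiv1$. Choose $v_1\ne0$ at which the curvature is nonzero and $|b'|\ne1$. Choose $h_n\to0$ for which $\ee^{i\chi}$ is constant and $\ee^{i\chi}b'(v_1)$ is vertical. For large $n$ there is a fold near $v_1$, and $\pd_g\alpha\ne0$ there because $v_1\ne0$.

The map $Z\mapsto Z'$ preserves area, so at these folds $\pd_aB\to\pm1/|b'(v_1)|\ne1$. Hence the coefficient of $d\ln a$ has a nonzero limit. Since $dZ'/dv$ is vertical and $d|Z'|^2/dv=2v_1\ne0$, we have $\im Z'\ne0$. Therefore $\pd_c\re Z'\ne0$, and the coefficient of $dC$ is of exact order $1/h_n$. Two widely separated values of $n$ give 3.
\end{proof}

Let $D(s,\theta,e)$ be the Wronskian, with respect to $\theta$, of $\pd_\theta B$, $\pd_{z_1}B$ and $\pd_{z_2}B$. It vanishes for $e=0$, since then $\pd_\theta B+\pd_\ph B=0$. The next lemma says that eccentricity destroys this relation. It takes the place of a Melnikov integral.

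\begin{lemma}\label{lem:wr}
The analytic function $D_1=\pd_eD|_{e=0}$ does not vanish on any open subset of $\mathcal D$.
\end{lemma}

\begin{proof}
This is proved from distant encounters in Appendix \ref{app:wr}.
\end{proof}

\subsection{The return map}

For $\eps>0$ the particle passes through opposition, $\lambda-t\equiv\pi$, between consecutive encounters. We write $K=1/\eps$ and $\kappa=\ln\eps$.

\begin{proposition}\label{prop:ret}
Fix a compact subset of $\mathcal D$, and let $e$ and $\eps$ be small. The passages through opposition can be labelled by a state $s$ and two phases $\theta^-$, $\theta$, with $\theta-\theta^-=2\pi K/(3a)$, so that the following holds.
\begin{enumerate}
\item The pair $(s,\theta)$ determines the solution, and a time shift by $2\pi$ adds $2\pi$ to both phases. If $z$ is real and $(\theta^-+\theta)/2\in\pi\mathbb Z$, then the solution is symmetric.
\item A passage with $(s,\theta)$ near the compact set is followed, without collision, by a passage whose pair $(s,\theta^-)$ is $S_\eps(s,\theta)$. As $\eps\to0$, the map $S_\eps=(\sigma_\eps,\Theta_\eps)$ converges to $S$ with all derivatives in $s$, $\theta$ and $\kappa$.
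\item The unstable manifold of $L_1$ contains a curve of solutions whose first passage has $(s,\theta^-)=\Gamma_\eps(u)$. This curve converges in the same sense to a limit which is analytic in $(u,e)$. For $e=0$ the limit has $a=a_0$, $C=9$ and $\ph=u$.
\item For $e=0$ the labels respect rotations. The Jacobi integral, suitably normalized, converges to $C$ in the same sense.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix \ref{app:ret}.
\end{proof}

The return map is therefore
\begin{equation}
F(s,\theta)=\Big(\sigma_\eps(s,\theta),\ \Theta_\eps(s,\theta)+\frac{2\pi K}{3B_\eps(s,\theta)}\Big). \label{eq:F}
\end{equation}
We denote by $p_n(u)=(s_n(u),\theta_n(u))$ the $n$-th passage of the solution $u$ on the unstable manifold. Thus $p_{n+1}=F(p_n)$.

\section{Paths and loops\label{sec:paths}}

In this section $\eps=0$. By (\ref{eq:F}), fixing the number of revolutions between encounters fixes $\eps a$ to leading order. The ratios of successive values of $a$ then do not depend on the mass. This motivates the following definition.

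\begin{definition}
A \emph{path} is a finite sequence of regular points $(s_j,\theta_j)$ with $s_{j+1}=\sigma(s_j,\theta_j)$. When the initial state is varied, we adjust the phases so that all ratios $a_{j+1}/a_j$ stay fixed. The resulting local map $\Psi$, from the initial state to the final state, is the \emph{map of the path}.
\end{definition}

Every such map preserves $d\ln a$. A path with $e=0$ and $C=9$, taken modulo rotations, will be called a \emph{route}. A route from $a_0$ to $a_0$ is a \emph{loop}. For small $e$, a route starting at $a_1$ gives a path from every state near the circle $\{a=a_1,\ C=9\}$. Its map has the form
\begin{equation}
\ph'=\ph+\alpha+O(e),\qquad C'=C+e\re(M\ee^{i\ph})+O(e^2), \label{eq:route}
\end{equation}
where $\alpha$ and $M$ are analytic in $(a,C)$. To see the form of the first order term, let $\zeta_e$ be any small complex number. By rotational symmetry, this term is a real linear function of $\zeta_e\ee^{-i\ph}$. From now on $\alpha$ and $M$ denote the values at $a=a_1$, $C=9$.

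By Lemma \ref{lem:near}, any two points of $I_0$ are joined by a route with one step. Every route can also be reversed. Indeed, regularity means $da\wedge da'\ne0$, and the reflection exchanges $a$ with $a'$ and preserves $\alpha$.

A regular step $(a_0,g)$ followed by its reverse is a loop with angle $2\alpha(a_0,g)$. This angle is analytic and not constant. Repeating the loop, we obtain a compact one parameter family of loops whose angles cover an interval of length $4\pi$. We call them \emph{rotation loops}. For small $e$ they can steer $\ph$ to any prescribed value, and they change $C$ by $O(e)$. We fix a cone
\[
\mathcal V=\{v:\ |da(v)|+|dC(v)|<c\,|d\ph(v)|\}
\]
so thin that $|d\ph(D\Psi v)|\ge|d\ph(v)|/2$ for all $v\in\mathcal V$, all rotation loops and all small $e$.

\begin{lemma}\label{lem:transl}
There is a loop $\mathcal T$ with $\alpha\in2\pi\mathbb Z$ and $M\ne0$.
\end{lemma}

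\begin{proof}
Associate with each route the isometry $\iota(c)=M+\ee^{i\alpha}c$ of $\mathbb C$. By (\ref{eq:route}), one route followed by a second has the isometry $\iota_1\circ\iota_2$. Suppose that no loop gives a nontrivial translation. Since all angles occur, the isometries of loops form a group. Its commutators are translations, so it is abelian. Hence it fixes a point $c_0$.

For $a\in I_0$ let $c(a)$ be the image of $c_0$ under the isometry of the step $a\to a_0$. The loops $a_0\to a\to a_0$ and $a_0\to a\to a'\to a_0$ both fix $c_0$. So each step $a\to a'$ within $I_0$ satisfies $c(a)=M+\ee^{i\alpha}c(a')$. Put
\[
G(s)=C-9+e\re(c(a)\ee^{i\ph}).
\]
Near these steps we have $G\circ\sigma-G=e(C-9)h_1+e^2h_2$, with $h_1,h_2$ analytic. Lemma \ref{lem:coord} gives $\{B,G\circ\sigma\}=0$ and $\{B,C\}=O(e)$. Therefore $\{B,G\}=O(e^2)$ on $C=9$.

Now $\{B,G\}$ is a linear combination of $\pd_\theta B$, $\pd_{z_1}B$, $\pd_{z_2}B$. Its coefficients do not depend on $\theta$, and the first one is close to $2$. Hence $D=O(e^2)$ on an open subset of $\mathcal D$, contrary to Lemma \ref{lem:wr}.
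\end{proof}

The next lemma is the main tool in the proof of Theorem \ref{th:ell}. Let
\[
X=\{s:\ |a-a_0|\le Ae,\ |C-9|\le Ae\}.
\]

\begin{lemma}\label{lem:amp}
Let $A$ be large, and then let $e>0$ be small. For every $s\in X$ and every vector $v\ne0$ there is a path from $s$ such that
\[
\Psi(s)\in\operatorname{int}X,\qquad |D\Psi v|>10|v|,\qquad D\Psi v\in\mathcal V .
\]
\end{lemma}

\begin{proof}
In this proof the constants in $O(e)$ do not depend on $A$, or on the number of repetitions of $\mathcal T$. The terms $o(1)$ and $o(e)$, as $e\to0$, may depend on both.

The two folds of Lemma \ref{lem:near} persist for nearby states and small $e$. Pull their covectors $d\ln(B/a)$ back to $s$ along one step routes. We obtain
\[
\eta_j=(c_j+o(1))\,d\ln a+(c_j'+o(1))\,dC+O(e)\,d\ph,\qquad j=1,2 .
\]
Their common kernel is spanned by a vector $v_0=\pd_\ph+O(e)$.

We construct a third covector. Use a rotation loop to reach an angle with $\pd_\ph\re(M\ee^{i\ph})=|M|$, where $M$ belongs to $\mathcal T$. Apply $\mathcal T$ $n$ times, and then go to the first fold. Let $\eta_3$ be the pull back of its covector. By (\ref{eq:route}),
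\[
\eta_3(v_0)=c_1'n|M|e+O(e)+o(e).
\]
This is nonzero for a fixed large $n$ and all small $e$. So $\eta_j(v)\ne0$ for some $j\in\{1,2,3\}$.

Follow the corresponding path, and take the next phase $\theta$ close to the fold but different from it. This step is regular. The variation of $\theta$ which keeps $B/a$ fixed is asymptotic to $-\eta_j(v)/\pd_\theta\ln B$, so it tends to infinity as $\theta$ approaches the fold. The image of $v$ can thus be made as long as we wish. Its direction approaches that of $\pd_\theta\sigma=\pd_g\alpha\,\pd_\ph+o(1)$.

Return to $a=a_0$ in one step. Use a rotation loop to reach an angle with $\re(M\ee^{i\ph})=\pm|M|$, taking the sign opposite to that of $C(s)-9$. Up to this point $C$ has changed by at most $A_1e$, where $A_1$ does not depend on $A$. Finally apply $\mathcal T$ $n'$ times, where $n'|M|>A_1+1$. If $A>n'|M|+A_1+1$, the final state is in $\operatorname{int}X$. The steps after the fold map $\pd_\ph+o(1)$ to $\pd_\ph+o(1)$. Hence the final vector is long and lies in $\mathcal V$.
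\end{proof}

\section{Proof of Theorem \ref{th:ell}\label{sec:ell}}

The constants are chosen in the order $\delta$, $A$, $e$, $\eps$. All the encounters that we use lie near a compact subset of $\mathcal D$ which depends only on $\delta$.

\subsection{Horizontal sheets}

\begin{definition}
A \emph{horizontal curve} is a graph $s=s(\theta)$, $|\theta|\le2\pi$, with $|s'|,|s''|<\eps^{1/20}$, which is contained modulo $2\pi$ in one of the curves $p_n$. A \emph{sheet} over a compact interval $J$ is a family $s_\kappa$, $\kappa\in J$, of horizontal curves which is continuous in $C^2$.
\end{definition}

We denote by $\Delta$ the difference between values at two points of $J$. The \emph{size} and the \emph{defect} of a sheet are
\[
\ell=\max\big(|\Delta\kappa|+\|\Delta s\|_{C^1}\big),\qquad d=\max\big(\|\Delta s'\|_{C^0}+|\Delta\ln a(0)+\Delta\kappa|\big),
\]
where the maxima are over all pairs. Note that $d=O(\ell)$.

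\begin{lemma}\label{lem:sheet}
Fix $e$ and a compact family of paths. Suppose that one of them, with map $\Psi$, starts at $s=s_{\kappa_0}(0)$, where $\kappa_0\in J$. If $\eps$ and $\ell$ are small, then there is a sheet $\tilde s_\kappa$ over $J$ such that $\tilde s_{\kappa_0}(0)-\Psi(s)\to0$ as $\eps\to0$, and
\[
\tilde\ell=O(\ell),\qquad \tilde d=O(\eps\ell),\qquad \Delta\tilde s(0)=D\Psi(s)\,\Delta s(0)+O(d)+o(\ell).
\]
Here $o(\ell)/\ell\to0$ as $(\eps,\ell)\to0$, and all estimates are uniform.
\end{lemma}

\begin{proof}
It suffices to treat a single step $(s,\theta_*)$, with $|\theta_*|\le\pi$. Let $N$ be the integer nearest to $K/(3B(s,\theta_*))$ at $\kappa=\kappa_0$. By (\ref{eq:F}), the image of $(s_\kappa(\theta),\theta)$ has phase $\tilde\theta+2\pi N$ exactly when
\begin{equation}
B_\eps(s_\kappa(\theta),\theta)=\frac{2\pi K}{3\big(2\pi N+\tilde\theta-\Theta_\eps(s_\kappa(\theta),\theta)\big)} . \label{eq:impl}
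\end{equation}
The left side is $C^1$ close to $B(s,\theta)$ and bounded in $C^2$. For $|\tilde\theta|\le2\pi$ the right side is $B(s,\theta_*)+O(\eps+|\kappa-\kappa_0|)$, and its derivatives in $\theta$ and $\tilde\theta$ are $O(\eps)$. By regularity, (\ref{eq:impl}) has a unique solution $\theta(\tilde\theta,\kappa)$ near $\theta_*$. Its first two derivatives in $\tilde\theta$ are $O(\eps)$, and $\Delta\theta=O(\ell)$.

Put $\tilde s_\kappa(\tilde\theta)=\sigma_\eps(s_\kappa(\theta),\theta)$. This is a sheet, and $\tilde s_{\kappa_0}(0)$ has the stated limit. By implicit differentiation, $\tilde s_\kappa'/\eps$ is a uniformly Lipschitz function of $\kappa$, $\theta$, $s_\kappa(\theta)$ and $s_\kappa'(\theta)$. Hence $\Delta\tilde s'=O(\eps\ell)$. Equation (\ref{eq:impl}) gives $\Delta\ln\tilde a=-\Delta\kappa+O(\eps\ell)$. This proves the bound on $\tilde d$. Finally,
\begin{gather*}
\Delta\tilde s(0)=D_s\sigma\,\Delta s(0)+\pd_\theta\sigma\,\Delta\theta+O(d)+o(\ell),\\
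\Delta\ln\tilde a(0)=\Delta\ln a(0)+O(d)+o(\ell).
\end{gather*}
Without the error terms, these are the equations that define $D\Psi$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $A$ and $e$ be as in Lemma \ref{lem:amp}, and let $\eps$ be small. Suppose that for $\kappa_0=\ln\eps$ there is a horizontal curve with $s(0)\in\operatorname{int}X$. Then the parameters with a symmetric homoclinic orbit are dense in a neighborhood of $\kappa_0$.
\end{proposition}

\begin{proof}
The assumption is open in $\kappa_0$. So it suffices to find such a parameter in an arbitrarily short interval $J$ around $\kappa_0$. Over a short $J$ the curve extends to a sheet of arbitrarily small size.

By Lemma \ref{lem:amp} and compactness, the pairs $(s,v)$ with $s\in X$ and $|v|=1$ are covered by finitely many compact sets, on each of which one map $\Psi$ has the three properties of that lemma. We apply Lemma \ref{lem:sheet} to these maps. It gives $\tilde\ell\le A_2\ell$ for some constant $A_2$. For small $\eps$, the state $s_{\kappa_0}(0)$ stays in $X$. Fix a small $\ell_0>0$, independent of $\eps$ and $J$.

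First we make the defect small. Apply any admissible maps in succession. The size is always at least $|J|$, so there is a first step at which $\tilde\ell\ge\ell/2$. After this step $d=O(\eps\ell)$, and $\ell<\ell_0$ if $J$ is short.

Now suppose that $d=O(\eps\ell)$ and $\ell<\ell_0$. A pair which realizes the size has $|\Delta s(0)|\ge\ell/3$. Use the map belonging to $s_{\kappa_0}(0)$ and the direction of $\Delta s(0)$. For this pair, Lemma \ref{lem:sheet} gives $|\Delta\tilde s(0)|\ge2\ell$ and $\Delta\tilde s(0)\in\mathcal V$. So the size has at least doubled, and again $\tilde d=O(\eps\tilde\ell)$, with the same constant. After finitely many repetitions we have $\ell_0\le\ell\le A_2\ell_0$, and two parameters $\kappa_1,\kappa_2\in J$ for which
\[
v=s_{\kappa_2}(0)-s_{\kappa_1}(0)\in\mathcal V,\qquad |v|\ge2\ell/A_2 .
\]

By the intermediate value theorem there is a rotation loop with
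\[
\ph\big(\Psi(s_{\kappa_1}(0))\big)\equiv-\tfrac12\,d\ph(D\Psi v)\pmod{2\pi}.
\]
Apply Lemma \ref{lem:sheet} to it, with $\kappa_1$ in the role of $\kappa_0$. The number $d\ph(D\Psi v)$ is of exact order $\ell_0$, so it dominates all the errors if $\ell_0$, and then $\eps$, are small. On the final sheet, $\im z$ therefore has one sign for $\kappa=\kappa_1$ and the opposite sign for $\kappa=\kappa_2$.

The phase $\theta^-$ is almost constant on this sheet, since its points are images of points close to a single $(s,\theta_*)$. The phase $\theta$ runs through an interval of length $4\pi$. Hence, for some integer $n$, the function $(\theta^-+\theta)/2-\pi n$ has opposite signs on the other two sides of the sheet. By the Poincar\'e--Miranda theorem it has a common zero with $\im z$. By Proposition \ref{prop:ret}, this zero is a symmetric, collision free solution on the unstable manifold of $L_1$.
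\end{proof}

\subsection{Existence of horizontal curves}

It remains to verify the assumption of Proposition \ref{prop:dense} for most $K$. We use the first three passages.

Let $e=\eps=0$ for a moment. Start from the state of $\Gamma_0(u)$, and apply encounters with phases $\theta_1$ and $\theta_2$. Since $B(a_0,\cdot)$ is analytic and not constant, the first encounter is regular for almost all $\theta_1$. There the map $(u,\theta_1)\mapsto(a_2,\ph_2)$ is a local diffeomorphism. By Lemma \ref{lem:wr} and Fubini's theorem we can fix $u_0$ so that, for almost all $\theta_1$,
\[
a_2\ne a_0,\qquad D_1(s_2,\cdot)\not\equiv0 .
\]
The first condition says that the whole circle of phases over $s_2$ lies in $\mathcal D$. The second implies that $B(s_2,\cdot)$ is not constant, since otherwise $\pd_\theta B=\pd_\ph B=0$ and $D=O(e^2)$. So the second encounter is regular for almost all $\theta_2$.

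Choose a finite union $\mathcal G$ of closed rectangles in the torus of $(\theta_1,\theta_2)$, of relative measure greater than $1-\delta$, on which all of this holds. For small $e>0$, and uniformly on $\mathcal G$:
\begin{enumerate}
\item[(a)] both encounters are regular;
\item[(b)] at the state $s_2$, the periodic functions $\pd_\theta B$, $\pd_{z_1}B$, $\pd_{z_2}B$ of $\theta$ are linearly independent;
\item[(c)] $s_1\in\operatorname{int}X$, and the reversed routes lead from $s_2$ and $s_3$ into $\operatorname{int}X$, provided that $A$ is large.
\end{enumerate}
We fix such $A$ and $e$, and return to $\eps>0$. We call $K$ \emph{admissible} if $(\theta_1(u_0),\theta_2(u_0))\in\mathcal G$. An admissible $K$ is \emph{bad} if
\[
|\pd_u\theta_j(u_0)|\le K^{1/2}\qquad\text{for }j=1,2,3 .
\]

\begin{lemma}\label{lem:entry}
If $K$ is large, admissible and not bad, then there is a horizontal curve with $s(0)\in\operatorname{int}X$.
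\end{lemma}

\begin{proof}
By (c) and Lemma \ref{lem:sheet}, it suffices to find a horizontal curve with state close to $s_j(u_0)$, for some $j\le3$. Suppose that there is none, along a sequence of admissible $K\to\infty$. We show by induction that, for $i\ge1$ and $j\le3$,
\begin{equation}
\pd_u^ip_j=O(K^{ij/10})\qquad\text{for }|u-u_0|\le K^{-j/10}. \label{eq:ind}
\end{equation}
This implies that the large terms of the sequence are bad, and so proves the lemma.

For $j=0$ we read $\Gamma_\eps$ for $p_0$, and (\ref{eq:ind}) holds. Assume it for $j-1$, and put $v=K^{j/10}(u-u_0)\in[-1,1]$. By (\ref{eq:F}),
\[
\pd_v^is_j=O(K^{-i/10}),\qquad \pd_v^i\theta_j=O(K^{1-i/10}).
\]
So $\theta_j-\theta_j(u_0)$ is a polynomial in $v$ of degree at most $9$, plus a remainder bounded with all its derivatives. If the polynomials are bounded, we get (\ref{eq:ind}). Otherwise a subsequence of them converges, after normalization, to a nonconstant polynomial. Then on some fixed interval $|\pd_v\theta_j|\to\infty$ and $\pd_v^2\theta_j=O(\pd_v\theta_j)$. There $p_j$ contains a horizontal curve, which is a contradiction.
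\end{proof}

\begin{lemma}\label{lem:bad}
On an interval of $K$ over which $\theta_1(u_0)$ increases by $2\pi$, the proportion of admissible $K$ tends to the relative measure of $\mathcal G$ as $K\to\infty$. The proportion of bad $K$ tends to zero.
\end{lemma}

\begin{proof}
We evaluate everything at $u_0$. By Proposition \ref{prop:ret}, $\pd_K\theta_1$ tends to a positive constant, and the first two $K$-derivatives of $p_1$ and of $\pd_up_1$ are bounded. While $\theta_1$ is in the projection of $\mathcal G$, (a) and (\ref{eq:F}) show that $\pd_K\theta_2$ is of exact order $K$, and that $\pd_K^2\theta_2=O(K)$. Divide this range into \emph{cells}, on each of which $\theta_2$ makes one turn. A cell has length $O(1/K)$, and on it $\theta_2$ is affine in $K$ up to $O(1/K)$. This proves the first claim.

Consider a cell which contains a bad $K$. At this $K$ the formula $\theta-\theta^-=2\pi K/(3a)$ gives
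\begin{equation}
\pd_ua_j=O(K^{-1/2}),\qquad j=1,2,3. \label{eq:small}
\end{equation}
Since the first encounter is regular, it follows that $\pd_u\theta_1=O(1)$. It also follows that $\pd_us_2=D\Psi\,\pd_us_1+o(1)$, where $\Psi$ is the map of that encounter. As $\pd_us_1=\pd_\ph+O(e)+o(1)$, the vector $v=\pd_uz_2$ is bounded away from zero.

Across the cell, $s_2$ and $\pd_us_2$ change by $O(1/K)$. The first two $K$-derivatives of $\pd_u\theta_2$ are $O(K)$. Hence $\pd_u\theta_2=b_0+b_1\theta_2+o(1)$ for some constants $b_0,b_1$, where we take $\theta_2\in[0,2\pi]$. So, as a function of $\theta_2$ on the cell,
\[
\pd_ua_3=(b_0+b_1\theta_2)\,\pd_\theta B+v\cdot\nabla_zB+o\big(|b_0|+|b_1|+|v|\big).
\]
The main term is analytic, and it is not identically zero when $(b_0,b_1,v)\ne0$. Indeed, if it were, periodicity would give $b_1=0$, and (b) would give $b_0=0$ and $v=0$. We normalize $(b_0,b_1,v)$ to unit length. By compactness, the set where the main term is $o(1)$ then has measure $o(1)$, uniformly over the cells. By (\ref{eq:small}) this set contains all the bad $K$ of the cell.
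\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ell}]
Let $\mathcal O_e$ be the interior of the closure of the set of $\mu$ with a symmetric, collision free homoclinic orbit. By Lemma \ref{lem:entry} and Proposition \ref{prop:dense}, it contains $3K^{-3}$ for every large admissible $K$ which is not bad. By Lemma \ref{lem:bad}, these $K$ fill a proportion greater than $1-\delta$ of consecutive intervals of bounded length. On such intervals the distortion of $K\mapsto3K^{-3}$ tends to one. This gives the density estimate.
\end{proof}

\section{Proof of Theorem \ref{th:circ}\label{sec:circ}}

Let $e=0$, and let $\mathcal H^+$ be the set of $\mu$ for which the branch on the side of the sun is homoclinic. Exchanging the primaries shows that $\mathcal H_0=\mathcal H^+\cup(1-\mathcal H^+)$. So it suffices to treat $\mathcal H^+$.

\subsection{Hausdorff dimension}

We restrict (\ref{eq:F}) to the Jacobi level of $L_1$ and divide by rotations. In the coordinates $(a,g)$ the return map is
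\[
a'=B_\eps(a,g),\qquad g'=g^-_\eps(a,g)+\frac{2\pi K}{3a'},
\]
where $B_\eps$ and $g^-_\eps$ converge as in Proposition \ref{prop:ret}. The unstable branch is now a single orbit $(a_n(K),g_n(K))$. Since $z$ can be made real by a rotation, the branch is homoclinic as soon as $g_n^-+g_n\in2\pi\mathbb Z$ for some $n$. For $n=1$ this recovers the sequence $\mu_k\sim(9a_0^3k^3)^{-1}$ of \cite{LMS}.

We say that an interval of $K$ has \emph{level} $n$ if, on it, $a_n\in I_0$, the angle $g_n$ runs monotonically through $G_0$ modulo $2\pi$, and
\[
|\pd_Ka_n|\le K^{-1/2}|\pd_Kg_n| .
\]
We have $a_1\to a_0$, $\pd_Ka_1=o(1/K)$ and $\pd_Kg_1\to2\pi/(3a_0)$. So for large $K$, every interval of a suitable fixed length contains an interval of level $1$.

On an interval of level $n$, Lemma \ref{lem:near} shows that $a_{n+1}$ runs monotonically through $I_0$. Moreover $|\pd_Ka_{n+1}|$ is comparable to $|\pd_Kg_n|$, and $|\pd_Kg_{n+1}|$ is comparable to $K|\pd_Kg_n|$. Hence the interval contains $\lfloor c_1K\rfloor$ disjoint intervals of level $n+1$. It also contains a homoclinic parameter, because $g^-_{n+1}+g_{n+1}$ varies by more than $2\pi$. The intervals of level $n$ so obtained have lengths between $(c_2K)^{-n}$ and $c_2(c_1K)^{1-n}$. The constants $c_1,c_2$ do not depend on $n$ or $K$.

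These intervals define a Cantor set, which lies in the closure of the set of homoclinic parameters. Give equal mass to the intervals of each level. An interval of length $(c_2K)^{-n}$ meets at most two intervals of level $n$. By the mass distribution principle, the dimension of the Cantor set is at least
\[
\frac{\ln\lfloor c_1K\rfloor}{\ln(c_2K)}=1-O(1/\ln K).
\]
This proves the second statement of the theorem. For a parameter in the Cantor set, the branch passes through opposition infinitely often. So we have also shown that
\begin{equation}
\text{there are arbitrarily small }\mu\notin\mathcal H^+. \label{eq:not}
\end{equation}

\subsection{Countability}

Let $\mu_*\in\mathcal H^+$. For nearby $\mu$, the branch follows the loop of $\mu_*$ and enters the domain of (\ref{eq:moser}) with a value $w(\mu)$. This function is analytic and $w(\mu_*)=0$. We call $\mu_*$ \emph{persistent} if $w\equiv0$, and \emph{breaking} otherwise. The persistent parameters form an open set. The loop of a breaking parameter is isolated among all homoclinic loops, in the uniform topology and up to time shift. The space of loops is separable, so there are only countably many breaking parameters.

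The next lemma is the cascade mechanism of \cite{MHO}.

\begin{lemma}\label{lem:casc}
Every breaking parameter is accumulated from both sides by breaking parameters.
\end{lemma}

\begin{proof}
For $\mu\ne\mu_*$ close to $\mu_*$ we have $w(\mu)\ne0$. The branch crosses $u_+=u_-$ after a time which tends to infinity as $\mu\to\mu_*$. Let $\psi(\mu)$ be the argument of $w$ at the crossing. On each side of $\mu_*$ this function is analytic and unbounded. Whenever $\psi\in\pi\mathbb Z$, the branch is symmetric and hence homoclinic.

The reflection exchanges the two branches on the side of the sun. So every homoclinic loop is symmetric, with a unique point of symmetry. If one of the parameters just found were persistent, that point would stay at this crossing. Then $\psi$ would be locally constant, which is impossible.
\end{proof}

To prove the first statement of the theorem, it remains to show that no parameter is persistent. Suppose that $(\mu_1,\mu_2)$ is a component of the persistent set. By (\ref{eq:not}) we have $\mu_1>0$. We will show that $\mu_1\in\mathcal H^+$. Then $\mu_1$ is breaking, which contradicts Lemma \ref{lem:casc}.

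We use Moser's regularization of collisions with the sun. In it the form $-q\cdot dp$ and the Hamiltonian $\widehat H=|q|(H-H(L_1))$ are smooth, and the sun's part of the critical level is compact. For $\mu>\mu_1$ close to $\mu_1$, let $\mathcal A(\mu)$ be the integral of $-q\cdot dp$ over the loop. Let $\mathcal N(\mu)$ be the time, for the flow of $\widehat H$, that the loop spends outside a fixed small neighborhood of $L_1$.

We first compare $\mathcal A$ with $\mathcal N$, following \cite{AFKP}. Let $V^2=2(\Omega-\Omega(L_1))$ be the squared speed. The integrand of $\mathcal A$ is
\[
|q|\,q\cdot\pd_qH\ge\rho^2(-\Omega_\rho-V).
\]
By (\ref{eq:afkp}), $\Omega_\rho^2-V^2$ is nonincreasing along rays. It is positive where a ray meets the zero velocity curve, except at $L_1$. Near $L_1$ it decreases strictly, since there $\Omega_{\rho\rho}>1$. So the integrand is positive away from $L_1$, and at collision it equals $1-\mu$. By compactness, $\mathcal A\ge c\mathcal N$ for some $c>0$.

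The first variation formula gives $\mathcal A'(\mu)=-\int\pd_\mu\widehat H$, where the integral is over the loop. The integrand is bounded and vanishes at $L_1$. By (\ref{eq:moser}), each passage near $L_1$ contributes $O(1+|w|\,|\ln|w||)=O(1)$. There are $O(\mathcal N)$ such passages. Hence $|\mathcal A'|=O(\mathcal N)=O(\mathcal A)$. By Gronwall's inequality, $\mathcal A$ and $\mathcal N$ stay bounded as $\mu\to\mu_1$.

By continuity, the branch for $\mu=\mu_1$ spends only a finite time away from $L_1$. So it eventually stays in the domain of (\ref{eq:moser}). Since it lies on the critical level, it converges to $L_1$. Thus $\mu_1\in\mathcal H^+$, and Theorem \ref{th:circ} is proved.

\section{Closing remarks\label{sec:closing}}

We have shown that in the elliptic problem with small eccentricity, for most small masses, an arbitrarily small change of the mass alone creates a homoclinic orbit to $L_1$. Our thresholds for $e$ and $\mu$ are not explicit.

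Two questions remain open. If $a$ is not constant on the limit curve $\Gamma_0$, then $p_1$ contains a horizontal curve for all small $\eps$, and $\mathcal H_e$ is dense in a whole interval $(0,\mu_0)$. We have not verified this condition. It concerns only Hill's problem, and seems suited to the enclosures of \cite{CW}. In the circular problem, we do not know whether $\overline{\mathcal H_0}$ has positive measure.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:coord}\label{app:coord}}

We include the case $\eps>0$, which is needed in Appendix \ref{app:ret}. Let $t$ be real, and let $e$ lie in a small complex disc. Let $Y$ and $\eps$ lie in thin sectors around the positive axis, with $|\eps Y|\le5$. Let $s\in\mathbb C^3$ satisfy $|s|\le c|Y|$. Complexifying plane vectors componentwise, we have
\[
\xi=Y\Big(\frac{Q(t)-Q(t-\eps Y)}{\eps Y}+O(c)\Big).
\]
The square of the bracket is bounded away from zero, so $W=O(1/Y)$. By Cauchy's estimates, for bounded $s$ and large $Y$,
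\begin{equation}
\pd^n_{(s,Y)}W=O(|Y|^{-1-n}). \label{eq:decay}
\end{equation}

Fix a compact set of states with $a>0$, and then a large $R$. We work with complex $\hat s=(\hat a,\hat z)$ near a point $(a_*,z_*)$ of this set, with $|\hat\theta|\le10$, and with $\eps/\eps_*$ near $1$, where $\eps_*>0$. Put $T=4/(3a_*\eps_*)$, or $T=\infty$ if $\eps=0$. We solve (\ref{eq:main}) on $[-T,-R]$ with
\[
s(-T)=\hat s,\qquad Y(-R)=3\hat a(R+\hat\theta).
\]
By (\ref{eq:decay}), the corresponding integral equations define a contraction near $s=\hat s$, $Y=-\nu(\hat a)t$, for the norm $\sup|s|+c\sup|Y/t|$ with $c$ small. The solution is holomorphic in the data, and
\[
s(t)=\hat s+O(1/t),\qquad Y(t)=-\nu(\hat a)t+O(\ln|t|).
\]
As $\eps_*\to0$ it converges, on bounded time intervals, to the solution with $\eps=0$.

Let a star denote the solution with the same $\hat a$ and with $\hat z=\hat\theta=0$. By (\ref{eq:decay}), both $a-a^*$ and $\dot Y-\dot Y^*$ are $O(t^{-2}\ln|t|)$. So $Y-Y^*$ is bounded. Repeating the estimate gives
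\begin{equation}
a-a^*=O(t^{-2}),\qquad Y-Y^*=3\hat a\vartheta+O(1/t),\qquad \vartheta=\hat\theta+O(1/R), \label{eq:phase}
\end{equation}
where $3\hat a\vartheta$ is the value of $Y-Y^*$ at $t=-T$. Thus $(\hat s,\vartheta)$ are coordinates, and they converge as $\eps_*\to0$. Since all bounds hold on complex domains, they hold with all derivatives in $\hat s$, $\hat\theta$, $e$ and $\kappa$.

Now let $\eps=0$, so that $(\hat s,\vartheta)=(s,\theta)$. Along an incoming solution the state stays within $O(1/R)$ of its limit until $Y$ has dropped to about $3aR$. So, after a time shift by a multiple of $2\pi$, every incoming solution is one of those constructed. Letting $t\to-\infty$ in the symplectic form, and using (\ref{eq:phase}) and $dY^*=O(t)\,d\hat a$, we obtain $3a\,da\wedge d\theta-dz_1\wedge dz_2$. This gives the bracket.

The map $S$ is the composition of the incoming chart, the flow over a bounded time, and the inverse of the outgoing chart. It is therefore analytic. Finally, $a(t)$ and $z(t)$ Poisson commute at each time, and they converge in $C^1$ as $t\to+\infty$. Hence $\{B,\sigma\}=0$.

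\subsection{Proof of Proposition \ref{prop:ret}\label{app:ret}}

Recall that $Y$ is defined modulo $2\pi/\eps$. Let $\chi$ be a smooth nondecreasing function, equal to $0$ below $\pi-\frac12$ and to $1$ above $\pi+\frac12$, with $\chi'$ even about $\pi$. For a function $h(t)$ along a passage through opposition which starts at $t_0$, put
\[
\av h=-\int h\,d\chi(\eps Y)=h(t_0)+\int_{t_0}\chi(\eps Y)\,\dot h\,dt .
\]

The averages $\av s$ and $\av t$ determine the passage. To see this, take two passages with the same averages. Let $\delta_s$ and $\delta_Y$ be the suprema of their differences on a common time interval, of length $O(1/\eps)$. By (\ref{eq:decay}), equality of $\av s$ gives $\delta_s=O(\eps^2)(\delta_s+\delta_Y)$. Equality of $\av t$ forces the two functions $Y$ to agree at some time. Hence $\delta_Y=O(1/\eps)(\delta_s+\eps^3\delta_Y)$. It follows that $\delta_s=\delta_Y=0$.

The reflection about $t=\pi n$ conjugates $\av z$ and replaces $\av t$ by $2\pi n-\av t$. So a passage with real $\av z$ and $\av t\in\pi\mathbb Z$ is symmetric.

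For the solutions of Appendix \ref{app:coord}, the averages involve only times of exact order $1/\eps$. There $\eps Y$ is bounded with all its derivatives in the data. From (\ref{eq:phase}) we get, with all derivatives,
\begin{gather*}
\av s=\hat s+O(\eps),\qquad \av a-\av a^*=O(\eps^2),\qquad \eps\av t^*\to-\frac{\pi}{3\hat a},\\
\av t-\av t^*=\int\big(\chi(\eps Y)-\chi(\eps Y^*)\big)\,dt=\vartheta+O(\eps).
\end{gather*}
The solutions with $\av z=0$ and $Y(-R)=3\av aR$ have $\hat z,\hat\theta=O(\eps)$. Along them write $\av t=-\Phi(\av a)$. The function $\Phi$ does not depend on $a_*$ or $\eps_*$, and $\eps\Phi(a)\to\pi/(3a)$. We label an arbitrary passage by
\[
a=\frac{\pi K}{3\Phi(\av a)},\qquad z=\av z,\qquad \theta=\av t+\Phi(\av a),\qquad \theta^-=\av t-\Phi(\av a).
\]
This gives statement 1. The estimates above show that $(s,\theta)=(\hat s,\vartheta)+o(1)$, with all derivatives. By reflection, $(s,\theta^-)$ is related in the same way to the outgoing chart.

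Between the two charts we follow the flow for a bounded time, close to a compact family of collision free orbits. This flow is analytic in $(\eps,e)$, which gives statement 2. In the variables $(s,Y)$, the periodic orbit $L_1$ and its one dimensional strong unstable manifold depend analytically on $(\eps,e)$ near zero. With Lemma \ref{lem:hill}, this gives statement 3. For $e=0$ the averages respect rotations. The normalized Jacobi integral is $3a^2-|z|^2+2W+O(\eps)$, and evaluating it at $t=-R$ gives statement 4.

\subsection{Proof of Lemma \ref{lem:wr}\label{app:wr}}

Since $\mathcal D$ is connected, it suffices to find one point where $D_1\ne0$. We look at $a=b/2$ and $\ph=\pi/2$, with $b$ large.

\emph{Reduction to first order.} Dividing lengths by $b$ replaces the potential $3/|\xi|$ by $mW_1$, where $m=3/b^3$ and $W_1=1/|\xi|$. The state becomes $a=\frac12$, $|z|^2=\frac34-9/b^2$. The free orbits (\ref{eq:epi}) with this state stay away from the origin. The construction of Appendix \ref{app:coord} is analytic in $m$, and it gives
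\[
\sigma=s+m\Sigma+O(m^2),\qquad \Sigma=\int_{\mathbb R}\big(\pd_YW_1,\ i\nabla_zW_1\big)\,dt,
\]
where the integral is along $Y=3a(\theta-t)$. The $z$-gradient of the first component of $\Sigma$ is $(3ai)^{-1}$ times the $\theta$-derivative of the second. So, up to a nonzero factor, $D$ equals the Wronskian of the three components of $\pd_\theta\Sigma$, plus $O(m)$.

\emph{The first order in $e$.} For (\ref{eq:hill}), now with $U=m/r$, put
\[
P=y'+2x,\quad Z_1=kx'+e(x\sin f-y\cos f),\quad Z_2=(1+k)P-kx+ey\sin f .
\]
Differentiation gives
\[
P'=U_y/k,\qquad Z_1'=Z_2+U_x,\qquad Z_2'=-Z_1+(1+1/k)U_y .
\]
Thus $P$ and $(Z_1+iZ_2)\ee^{if}$ are periodic linear integrals of the free motion, and hence linear functions of $s$. So $C_e=3P^2-Z_1^2-Z_2^2$ is a function of $s$, and $C_0=C$. Using $xU_x+yU_y=-U$ and $yU_x=xU_y$, we find
\begin{equation}
\big(\tfrac12C_e+kU\big)'=-\frac ek\,(2P\cos f+y\sin f)\,U_y . \label{eq:id}
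\end{equation}

We take the components of $\Sigma$ along $da$, $d\ph$ and $dC_e$. In the limit $b\to\infty$, $e=0$, and with $\tau=t-\ph$, the free orbit is
\[
x=1-\tfrac{\sqrt3}2\cos\tau,\qquad y=\tfrac32g+y_0(\tau),\qquad y_0=-\tfrac32\tau+\sqrt3\sin\tau .
\]
From now on $U=1/r$. Up to nonzero constants, the first two components and the $e$-derivative of the third are
\begin{gather*}
I_1=\int U_y\,d\tau,\qquad I_2=\int(2\sin\tau\,U_y-\cos\tau\,U_x)\,d\tau,\\
I_3=\int(y\cos\tau-\sin\tau)\,U_y\,d\tau .
\end{gather*}
For $I_3$ we integrate the term of order $m$ in (\ref{eq:id}) over a long interval and differentiate in $e$; the boundary terms tend to zero. The third component vanishes for $e=0$. It therefore suffices to show that the analytic functions $1,I_1,I_2,I_3$ of $g$ are linearly independent over $\mathbb R$.

\emph{Fourier coefficients.} Each $I_n$ has the form $\int(J_xU_x+J_yU_y)\,d\tau$, where $J_x,J_y$ are trigonometric polynomials. For $I_3$ we use $yU_y=-U-xU_x$ and integrate by parts. This gives $J_x=\dot x\sin\tau-x\cos\tau$ and $J_y=(\dot y-1)\sin\tau$.

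The Fourier transform of $U$ in $y$, at frequency $l>0$, is $2\mathsf K_0(lx)$, where $\mathsf K_0,\mathsf K_1$ are the modified Bessel functions. So with $l=2N/3$, the $N$-th Fourier coefficient of $I_n$ is a constant multiple of
\[
l\int_{-\pi}^{\pi}\big(iJ_y\mathsf K_0(lx)-J_x\mathsf K_1(lx)\big)\,\ee^{ily_0}\,d\tau .
\]
Let $\tau_*=i\ln\sqrt3$. For $\tau=\tau_*+\varsigma$ we have
\[
x=1-\cos\varsigma+\tfrac i2\sin\varsigma,\qquad l(iy_0-x)=-c_0N-iN(\varsigma-\sin\varsigma),
\]
with $c_0=\frac23-\ln\sqrt3$. Since $\re x>0$ for $|\im\tau|<\ln\sqrt3$, we can move the contour to $\im\varsigma=-N^{-1/3}$. On this contour, both Bessel functions equal $\sqrt{\pi/(2lx)}\,\ee^{-lx}(1+O(N^{-2/3}))$. Put $\varsigma=N^{-1/3}v$. The factor $\ee^{-iN(\varsigma-\sin\varsigma)}$ is then $O(\ee^{-c|v|^2})$.

Let $j=iJ_y-J_x$, and suppose that it vanishes at $\tau_*$ to order $\beta\in\{0,1\}$. By dominated convergence, the coefficient is asymptotic to a fixed constant times
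\[
\ee^{-c_0N}N^{(1-\beta)/3}\,j^{(\beta)}(\tau_*)\int_{\mathbb R-i}v^\beta(iv)^{-1/2}\,\ee^{-iv^3/6}\,dv .
\]
Rotating the two halves of the contour gives a Gamma integral. It shows that the last integral is a nonzero multiple of $\cos\frac{\pi(\beta-1)}3$, so it does not vanish.

At $\tau_*$ we have $\cos\tau=2/\sqrt3$, $\sin\tau=i/\sqrt3$, $x=0$, $\dot x=i/2$ and $\dot y=1/2$. Hence
\[
j_1(\tau_*)=i,\qquad j_2(\tau_*)=0,\qquad j_2'(\tau_*)=i\sqrt3,\qquad j_3(\tau_*)=1/\sqrt3 .
\]
So for large $N$ the coefficients $\hat I_n(N)$ are nonzero, and
\[
\hat I_2(N)/\hat I_1(N)\to0,\qquad \hat I_3(N)/\hat I_1(N)\to-i/\sqrt3 .
\]
If $r_1I_1+r_2I_2+r_3I_3$ is constant, with $r_n$ real, then $r_1-ir_3/\sqrt3=0$. Thus $r_1=r_3=0$, and then $r_2=0$. This proves the lemma.

\end{document}
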